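# Phase Synchronization as a Linear Relation Between Word Counts: Noisy Non-generating Partitions and the Latent Variable Subspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a necessary and sufficient condition for phase synchronization that uses only symbol sequences. Each oscillator is coded by a non-generating partition after small independent noise has been added, and the changes of symbol are counted. The oscillators are phase synchronized if and only if, for a fine enough partition, some integer combination of the counts stays bounded while its single-oscillator parts do not. The noise forces every such combination to come from continuous phases, however coarse the partition is. The only dynamical hypothesis is recurrence. No phase, Poincaré section or calibration record is needed. For ergodic signals, principal component analysis of the counts finds the combinations that are bounded in mean square. We also show that finitely many forbidden words can certify synchronization exactly when it is robust to small perturbations, and we compute such words by linear algebra. When synchronization is imperfect, the forbidden words count the phase slips, and their frequency is at most one minus the mean phase coherence.

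> Two oscillators are phase synchronized when their numbers of revolutions never drift apart. For many chaotic attractors it is hard to say what a revolution is. One can instead count the passages between the cells of a partition and look for a combination of the counts that does not grow. Such a combination could be an accident of the partition. Adding noise removes the accidents: the only counts that are insensitive to it are counts of revolutions.

## I. Introduction

Coupled chaotic oscillators can keep a bounded phase difference while their amplitudes remain irregular [1]. Testing this directly requires a phase, which is difficult to construct for attractors that are not phase coherent. Several methods therefore avoid it. Recurrence probabilities [2] and multivariate singular spectrum analysis [3] give indices of synchronization. Pereira, Baptista and Kurths [4] observe one oscillator at events of the other, and their main theorem goes from synchronization to the localization of these observations. Dahlhaus, Kiss and Neddermeyer [5] formulate synchronization as cointegration, which gives a rank test, but the phases must be supplied.

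De Castro and Aguirre [6] proposed a symbolic method. They project two oscillators on three principal components, construct a section and a one-dimensional return map, and tune a threshold so that a chosen word is rare under synchronization. In their simulations the probability of this word follows the loss of phase coherence. The method needs strong dissipation and records of the uncoupled oscillators, and its support is numerical. For the funnel Rössler and Lorenz systems the word is tolerated with probability 3–5% under complete synchronization. For the funnel system it does not mark the phase slips.

This paper has three aims:

1. to characterize phase synchronization by the word counts of a single record (Theorems 1 and 2);
2. to determine exactly when forbidden words can certify it (Theorem 3);
3. to obtain guarantees on slips and on finite records (Theorems 4 and 5).

We know of no earlier necessary and sufficient criterion based on symbol sequences alone.

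Several ingredients are known. The description of rotation by cohomology goes back to Schwartzman [7] and is used for stochastic currents in [8]. Circle-valued coordinates and types of cycling are computed from geometric complexes in [9,10]. The description of bounded running sums by a potential on a graph is standard in constrained coding [11]. The role of locked periodic orbits was identified in [12]. The new step is that independent noise imposes the cocycle condition on every bounded combination of counts, so no complex has to be built.

Section II fixes the definitions, and Section III gives the procedure. Section IV contains the results and their proofs. Section V concludes.

## II. Background

### A. Phase synchronization

Let $x_i:[0,\infty)\to\mathbb R^{d_i}$, $i=1,\dots,m$, be bounded, uniformly continuous signals, and write $X=(x_1,\dots,x_m)$. Let $\Omega_i$ and $\Lambda$ be the closures of the ranges of $x_i$ and $X$.

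We assume that $X$ is *recurrent*: there are times $t_k\to\infty$ such that $X(\cdot+t_k)\to X$ uniformly on bounded intervals. This holds for a trajectory that is dense in an attractor, and for almost every path of a stationary process.

Angles are measured in turns. A *phase* of oscillator $i$ is a continuous map $\theta_i:\Omega_i\to\mathbb R/\mathbb Z$. Its unwrapped value $\phi_i(t)$ is a continuous real lift of $\theta_i(x_i(t))$. Examples are the polar angle and, if the signal includes velocities, the curvature phase [13], provided $\Omega_i$ avoids their singular sets. Monotonicity and coherence are not required.

Phases $\theta_1,\dots,\theta_m$ are *locked* if

$$\psi(t)=\phi_1(t)+\dots+\phi_m(t)$$

is bounded. Integer multiples of phases are phases, so this includes $j:k$ locking through $(\theta_1,\theta_2)=(j\theta_1^0,-k\theta_2^0)$. There is *phase synchronization* (PS) if there are locked phases with some $\phi_i$ unbounded. Locking is *robust* if $\psi(t)=u(X(t))$ for a continuous function $u:\Lambda\to\mathbb R$. Section IV C explains this name.

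For samples taken every $\tau$ time units, the mean phase coherence [14] is

$$R_N=\Big|\frac1N\sum_{n=1}^N e^{2\pi \mathrm i\,\psi(n\tau)}\Big|.$$

### B. Symbol sequences

Partition each $\mathbb R^{d_i}$ into finitely many Borel cells $M_a$, each contained in the closure of its interior. Let $a_n^i$ be the label of the cell containing $x_i(n\tau)+\xi_n^i$.

The noise vectors $\xi_n^i$ are independent of each other and of $X$. Their density does not depend on $n$. It is positive on the open ball of radius $r$ about the origin and vanishes outside the ball of radius $r'\ge r$. We require

$$r>\delta:=\max_i\sup_{|t-t'|\le\tau}|x_i(t)-x_i(t')|,\qquad\text{and put }\eta=\frac{r-\delta}{2}. \tag{1}$$

These choices form a *coding*. The joint symbol is $s_n=(a_n^1,\dots,a_n^m)$.

We omit the index $i$ when discussing one oscillator. The probability $P_a(y)$ that $y+\xi\in M_a$ is continuous in $y$. It is positive if $\operatorname{dist}(y,M_a)<r$, and zero if $\operatorname{dist}(y,M_a)>r'$. Put

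$$A_n=\{a:P_a(x(n\tau))>0\}.$$

A word is *admissible at position $n$* if its successive symbols belong to $A_n,A_{n+1},\dots$. A joint word must satisfy this for every oscillator. It is *admissible* if it is admissible at some position.

Let $W_a=\{y\in\Omega:\operatorname{dist}(y,M_a)\le2r'\}$. The *mesh* is the largest diameter of these sets. The coding *resolves* a phase $\theta$ with width $\ell\le1/2$ if each $\theta(W_a)$ lies in an open arc of length $\ell$.

Codings of arbitrarily small mesh exist. Every phase is resolved, with arbitrarily small width, once the mesh is small enough. For a planar signal circling the origin, three equal sectors and small noise already resolve the polar angle.

### C. Word counts and the latent variable subspace

For each ordered pair $a\ne b$, count the indices $k<n$ with $a^i_ka^i_{k+1}=ab$. These counts form the vector $Z^i(n)$. Put $Z=(Z^1,\dots,Z^m)$.

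A *weight* is a real function $w(a,b)$ with $w(a,a)=0$, so that

$$w\cdot Z^i(n)=\sum_{k<n}w(a^i_k,a^i_{k+1}).$$

A weight *tracks* $\theta_i$ if $\phi_i(n\tau)-w\cdot Z^i(n)$ is bounded. For $v=(w_1,\dots,w_m)$, write $v(s,s')$ for the sum of the $m$ weights of a joint transition $ss'$. We call $v$ a *relation* if $v\cdot Z(n)$ is bounded.

Let $\Gamma_N$ be the sample covariance matrix of $Z(0),\dots,Z(N-1)$. The *latent variable subspace* is spanned by the principal directions whose variances diverge as $N\to\infty$.

## III. Detecting Phase Synchronization

### A. Problem statement

Given one record of $X$, the problem is to decide whether the oscillators are phase synchronized and to locate any phase slips. No model, phase or uncoupled record is available.

### B. Methodology

1. Choose a coding that satisfies (1), and compute $s_n$ and $Z(n)$.

2. Perform principal component analysis on $Z$. The directions of bounded variance are the candidate relations.

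3. For a test without a variance threshold, solve the linear equations
$$v(s_n,s_{n+1})=g(s_{n+1})-g(s_n),\qquad 0\le n<N, \tag{2}$$
for $v$ and for a function $g$ of the joint symbol. Let $\mathcal L_N$ be the space of those $v$ for which a solution $g$ exists.

4. Report PS if $\mathcal L_N$ contains an integer $v$ for which some $w_i\cdot Z^i$ grows. Give each two-symbol word the *charge*
$$Q(s,s')=v(s,s')+g(s)-g(s').$$
The words of nonzero charge are the *forbidden words*.

5. To study imperfect synchronization, code each $x_i$ twice with independent noise, and apply Step 3 to the two copies. This supplies weights $w_i$ that track phases.

6. For integer weights $v=(w_1,\dots,w_m)$ from Step 5, compute
$$\rho_N(v)=\min_{g\ \mathrm{integer}}\ \frac1N\sum_{n<N}|Q(s_n,s_{n+1})|.$$
A minimizing $g$ defines the forbidden words for this record.

**Remark 1.** Only symbol labels are used after coding. The positions of the cells and the dimensions of the oscillators play no further role.

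**Remark 2.** Step 5 adapts the duplicated oscillator of [6]. Here both copies come from the record under study.

**Remark 3.** Step 3 is Gaussian elimination on the distinct observed transitions. Step 6 is a linear program with a network constraint matrix, so it has an integer optimum.

## IV. Results and Discussion

Except in Theorems 2 and 5, the signal is fixed and probabilities refer to the coding noise.

### A. Relations and phases

**Theorem 1.** *For any recurrent $X$ and any coding, the following hold almost surely.*

*(a) If $v$ is an integer relation, then each $w_i$ tracks a phase $\theta_i$, and these phases are locked. Each $\theta_i$ extends continuously to the $\eta$-neighborhood of $\Omega_i$.*

*(b) Every resolved phase is tracked by an integer weight. Hence resolved locked phases give an integer relation.*

*Consequently, PS holds if and only if every coding of sufficiently small mesh almost surely has an integer relation with some $w_i\cdot Z^i$ unbounded. Such a relation for any one coding, however coarse, implies PS.*

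The proof uses three lemmas.

**Lemma 1.** *Almost surely, every observed word is admissible at its position, and every admissible joint word occurs infinitely often.*

*Proof.* The first statement is immediate.

For the second, we first show that the return times $t_k$ can be taken to be multiples of $\tau$, a classical fact [15]. Consider all limits of $t_k \bmod\tau$ along sequences of return times. They form a nonempty closed subset of $\mathbb R/\tau\mathbb Z$. This subset is closed under addition, because a return followed by a sufficiently accurate return is again a return. It therefore contains $0$. Uniform continuity now allows us to round the $t_k$ to multiples of $\tau$.

By continuity of the $P_a$, an admissible word has probability bounded away from zero at infinitely many disjoint positions. These events are independent, so the second Borel–Cantelli lemma applies. There are only countably many words. ∎

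We work on this event of probability one. Call a weight *noise-blind* if, for every $n\ge1$, $a\in A_{n-1}$ and $c\in A_{n+1}$,

$$w(a,b)+w(b,c)=w(a,b')+w(b',c)\qquad\text{for all }b,b'\in A_n. \tag{3}$$

**Lemma 2.** *Every component of a relation is noise-blind.*

*Proof.* Let $|v\cdot Z(n)|\le K$ for all $n$. By Lemma 1, every admissible joint word has total weight at most $2K$ in absolute value.

Let $\Delta$ be the difference of the two sides of an instance of (3) for $w_i$. By recurrence, $abc$ and $ab'c$ are simultaneously admissible at infinitely many positions. Choose $J$ disjoint ones, and an admissible joint word in which oscillator $i$ reads $abc$ at all of them.

Replacing these $J$ middle symbols by $b'$ gives another admissible word. The two weights differ by $J\Delta$. Hence $J|\Delta|\le4K$ for every $J$, and $\Delta=0$. ∎

To construct phases, define the continuous functions

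$$q_b(y)=\frac{\max\{0,\eta-\operatorname{dist}(y,M_b)\}}{\sum_c\max\{0,\eta-\operatorname{dist}(y,M_c)\}},\qquad F_a(y)=\sum_bq_b(y)\,w(a,b).$$

The denominator is positive, since $y$ belongs to some cell. Put $C(y)=\{b:q_b(y)>0\}$.

**Lemma 3.** *For every noise-blind integer weight $w$ there is a phase $\theta$, defined on the $\eta$-neighborhood of $\Omega$, with the following property. For every sequence $a_n\in A_n$,*

$$\phi(t)=\mathrm{const}+\sum_{k<n}w(a_k,a_{k+1})+F_{a_n}(x(t)),\qquad n\tau\le t\le(n+1)\tau. \tag{4}$$

*In particular, $w$ tracks $\theta$.*

*Proof.* Suppose that $|y-x(t)|<\eta$ for some $t\in[n\tau,(n+1)\tau]$. Since $\delta+2\eta=r$,

$$C(y)\subset A_n\cap A_{n+1}. \tag{5}$$

For $b,b'\in A_{n+1}$, Eq. (3) at time $n+1$ shows that $w(a,b)-w(a,b')$ does not depend on $a\in A_n$. Take $b'\in C(y)$, and compare a general $a$ with $a=b'$. Since $w(b',b')=0$,

$$w(a,b)=w(a,b')+w(b',b).$$

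Averaging over $b$ with the coefficients $q_b(y)$ gives

$$F_a(y)=w(a,b')+F_{b'}(y),\qquad a\in A_n,\quad b'\in C(y). \tag{6}$$

Thus $\theta(y)=F_{b'}(y)\bmod1$ is independent of the choice of $b'\in C(y)$. It is continuous, because the same $b'$ can be used near $y$. By (6), $F_{a_n}(x(t))$ is a continuous lift of $\theta(x(t))$ on $[n\tau,(n+1)\tau]$.

It remains to join these lifts at $y=x((n+1)\tau)$. Applying (5) on both adjacent intervals gives $C(y)\subset A_{n+1}\cap A_{n+2}$. For $b\in C(y)$, Eq. (3) therefore gives

$$w(a_n,a_{n+1})+w(a_{n+1},b)=w(a_n,b)+w(b,b)=w(a_n,b).$$

Averaging yields $F_{a_n}(y)=w(a_n,a_{n+1})+F_{a_{n+1}}(y)$. This is the continuity of the right side of (4). Finally, $|F_a|\le\max|w|$. ∎

*Proof of Theorem 1.* (a) Lemmas 2 and 3 give the phases and show that $\psi(n\tau)$ is bounded. Since $\psi$ is uniformly continuous, it is bounded at all times.

(b) Let $\gamma_a\in\mathbb R$ represent the midpoint of the arc containing $\theta(W_a)$. Let $w(a,b)$ be the integer nearest to $\gamma_a-\gamma_b$, with ties broken arbitrarily.

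For $t\in[n\tau,(n+1)\tau]$ we have $x(t)\in W_{a_n}$. Hence there is an integer $K_n$ with $|\phi(t)-\gamma_{a_n}-K_n|<\ell/2$ on this interval. Comparing two consecutive intervals at their common endpoint gives

$$|K_{n+1}-K_n-(\gamma_{a_n}-\gamma_{a_{n+1}})|<\ell\le\tfrac12.$$

Thus $K_{n+1}-K_n=w(a_n,a_{n+1})$, and

$$|\phi(t)-K_0-\gamma_{a_n}-w\cdot Z(n)|<\ell/2,\qquad n\tau\le t\le(n+1)\tau. \tag{7}$$

So $w$ tracks $\theta$. The final assertions follow because every phase is resolved at small mesh. ∎

We call the weight in (7) the *canonical weight* of $\theta$.

Theorem 1 searches over all phases at once. When each oscillator has a single rotation, it reduces to the usual condition.

**Corollary.** *Let $m=2$, and let $\theta_1^0,\theta_2^0$ be resolved phases with unbounded lifts. Suppose that every phase on the $\eta$-neighborhood of $\Omega_i$ is homotopic, on $\Omega_i$, to an integer multiple of $\theta_i^0$. Then an integer relation with unbounded components exists if and only if $j\phi_1^0-k\phi_2^0$ is bounded for some nonzero integers $j,k$.*

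*Proof.* Homotopic phases differ by a continuous real function on the compact set $\Omega_i$, so their lifts differ by a bounded amount. Theorem 1(a) gives one direction. For the other, use integer multiples of the canonical weights. ∎

The hypothesis holds if that neighborhood contains a solid torus or annulus which contains $\Omega_i$, and around which $\theta_i^0$ winds once. Small gaps in a fractal attractor then have no effect.

### B. The latent variable subspace

**Theorem 2.** *Let $X$ be stationary and ergodic under the shift by $\tau$, and let (1) hold almost surely. Define*

$$\mathcal B=\Big\{v:\sup_K\mathbb E\,(v\cdot Z(K))^2<\infty\Big\}.$$

*Almost surely, the $\dim\mathcal B$ smallest eigenvalues of $\Gamma_N$ stay bounded and all others tend to infinity. The span of the corresponding eigenvectors converges to $\mathcal B$. Every component of every $v\in\mathcal B$ is a real linear combination of integer weights that track phases.*

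*Proof.* The signal and the noise together form an ergodic process.

For $v\in\mathcal B$, we have $v\cdot Z(n)=U_n-U_0$ with $U_n$ stationary and square integrable. This is Browder's coboundary theorem [16]: one can take for $U_0$ a weak limit point of $-J^{-1}\sum_{K=1}^Jv\cdot Z(K)$. The ergodic theorem gives

$$\limsup_N v^T\Gamma_Nv\le\mathbb E\,U_0^2.$$

Applying this to a basis of $\mathcal B$ bounds the $\dim\mathcal B$ smallest eigenvalues.

Conversely, suppose that unit vectors $v_N$ satisfy $v_N^T\Gamma_Nv_N\le B$ and converge to $v$ along a subsequence. For each fixed $K$,

$$\frac1N\sum_{n<N-K}\big(v_N\cdot[Z(n+K)-Z(n)]\big)^2\le4B.$$

Apply the ergodic theorem to the entries of this quadratic form. The result is $\mathbb E(v\cdot Z(K))^2\le4B$ for all $K$, so $v\in\mathcal B$.

If one more eigenvalue were bounded along a subsequence, the $v_N$ could be chosen orthogonal to $\mathcal B$, a contradiction. The same argument shows that all limit points of the eigenvectors with bounded eigenvalues lie in $\mathcal B$.

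For the last assertion, suppose that $w_i$ violates (3) by $\Delta\ne0$ for symbols $a,b,b',c$ that are admissible with positive probability. Condition on $X$ and on all symbols except $a^i_1,a^i_3,\dots,a^i_{2J-1}$. Then $v\cdot Z(2J)$ is a constant plus $J$ independent terms. Averaging their conditional variances gives

$$\mathbb E(v\cdot Z(2J))^2\ge J\Delta^2\,\mathbb E\big[P_a(x_i(0))\,P_b(x_i(\tau))\,P_{b'}(x_i(\tau))\,P_c(x_i(2\tau))\big].$$

The last expectation is positive, so $v\notin\mathcal B$.

Components of vectors in $\mathcal B$ are therefore almost surely noise-blind. The equations (3) have integer coefficients, so their solution space has an integer basis. Lemma 3 applies to that basis. ∎

For two oscillators, let $p_1$, $p_2$ and $p$ be the latent dimensions of $Z^1$, $Z^2$ and $Z$. Theorem 2 gives $p\le p_1+p_2$. The inequality is strict exactly when $\mathcal B$ contains a vector whose two components are separately unbounded in mean square. In particular, PS of resolved phases with nonzero mean frequency lowers the latent dimension.

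Principal components also detect real frequency ratios, such as that of two exactly periodic signals. Requiring integer weights, as in Theorem 1 and Step 4, excludes the irrational ones.

### C. Forbidden words

We first explain robustness. If $\psi=u(X)$, then $\sum_i\theta_i$ has a real lift on a neighborhood of $\Lambda$, after the phases have been extended continuously. Every perturbed trajectory that stays near $\Lambda$ then remains locked.

If no such $u$ exists, then for every $\varepsilon>0$ there are times $t<t'$ with

$$|X(t)-X(t')|<\varepsilon,\qquad|\psi(t)-\psi(t')|\ge\tfrac12.$$

Otherwise $\psi$ would be a uniformly continuous function of $X$, because $\psi\bmod1$ is one. Repeating such a segment, closed by a kick smaller than $\varepsilon$, produces steady slipping. Non-robust locking is thus destroyed by arbitrarily small kicks.

Suppose that $\Lambda$ is a locally maximal hyperbolic set of a flow. The closing lemma [17] turns such a segment into a periodic orbit in $\Lambda$ with nonzero net winding. The dense trajectory follows this orbit for arbitrarily many periods, so $\psi$ is unbounded. In this case, therefore, all locking is robust.

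**Theorem 3.** *Let $\mathcal L$ be defined by imposing (2) on all admissible two-symbol joint words. The following hold almost surely.*

*(a) The space $\mathcal L$ has an integer basis, and $\mathcal L_N=\mathcal L$ for all large $N$. If $\mu_e(N)$ is the expected number of occurrences of the admissible word $e$ in the first $N$ transitions, then*

$$\Pr(\mathcal L_N\ne\mathcal L)\le\sum_e\exp(-\mu_e(N)/2).$$

*(b) Every integer $v\in\mathcal L$ tracks robustly locked phases.*

*(c) Let phases be resolved with widths $\ell_i$, and put $\ell=\sum_i\ell_i$. Suppose that $|\psi(n\tau)-\psi(n'\tau)|\le1-\ell$ whenever some joint symbol is admissible at both $n$ and $n'$. Then their canonical weights lie in $\mathcal L$. For robustly locked phases, this holds at every sufficiently small mesh.*

*(d) Let $X$ be a trajectory of a continuous flow on $\Lambda$, and let $v$ be an integer vector. Suppose that a finite list of words, of any lengths, is absent from the observed sequence, and that $v\cdot Z$ is bounded on every sequence avoiding the list. Then $v$ tracks robustly locked phases.*

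*Proof.* (a) The equations have integer coefficients. By Lemma 1, all of the finitely many admissible two-symbol words eventually occur.

For the estimate, split the positions into even and odd ones. Within each class, the occurrences of $e$ are independent, and one class carries at least half of $\mu_e(N)$. The probability of missing $e$ is thus at most $\exp(-\mu_e(N)/2)$.

(c) If $s_n=s_{n'}$, summing (7) over the oscillators gives

$$|v\cdot Z(n)-v\cdot Z(n')|<|\psi(n\tau)-\psi(n'\tau)|+\ell\le1.$$

The left side is an integer, so it vanishes. Hence $g(s_n)=v\cdot Z(n)$ is well defined and solves (2). The last statement follows from the uniform continuity of $u$.

(b) and (d). In both cases $v$ is a relation, so Lemmas 2 and 3 apply.

In (d), choose $L\ge2$ at least as large as the length of every listed word. Form the graph whose vertices are the observed words of length $L-1$ and whose edges are the observed words of length $L$. Give the edge $s_0\dots s_{L-1}$ the weight $v(s_0,s_1)$. By Lemma 1, this graph is strongly connected and contains every admissible word of length $L$.

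Repeating a directed cycle gives a sequence that avoids the list, so every cycle has weight zero. The edge weights are therefore differences of a potential $G$ on the vertices. In (b), the same conclusion holds with $L=2$ and $G=g$.

Summing (4) over the oscillators gives, for every sequence admissible at position $0$,

$$\psi(t)=\mathrm{const}+G(s_n\dots s_{n+L-2})+\sum_iF^i_{a^i_n}(x_i(t)),\qquad n\tau\le t\le(n+1)\tau. \tag{8}$$

The constant is the same for all these sequences, since the beginning of one can be joined to the tail of any other.

By (5), we may choose $a^i_{n+k}\in C(x_i(t+k\tau))$ for $0\le k\le L-2$. Fix $Y\in\Lambda$. The same choice of symbols works for all $t$ with $X(t)$ near $Y$. This uses continuity of the flow when $L>2$, and needs no flow when $L=2$.

Thus (8) expresses $\psi(t)$, near each $Y$, as a fixed continuous function of $X(t)$. These local functions agree on the trajectory, which is dense in $\Lambda$. Together they define $u$. ∎

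Parts (c) and (d) determine the reach of the forbidden-word idea for deterministic oscillators. A finite list certifies locking, for a suitable coding, exactly when the locking is robust. Words of length two then suffice.

Step 4 can be made explicit. For $m=2$, project $(Z^1(N),0)$ orthogonally on $\mathcal L_N$. Without PS, the projection is bounded, by (a) and (b). If phases with nonzero mean frequency satisfy (c), it grows linearly. Comparing its norm with $\sqrt N$ gives the correct answer in both cases for all large $N$, almost surely.

### D. Phase slips and finite records

Theorem 3 also justifies Step 5. For two copies of one signal, the phases $\theta$ and $-\theta$ have $\psi\equiv0$ and total width at most $1$. By (c), Step 5 recovers the canonical weight of every resolved phase. By (b), every integer weight that it retains tracks a phase. This is true whether or not the oscillators are synchronized.

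**Theorem 4.** *Let $v$ consist of the canonical weights of phases resolved with total width $\ell\le1/2$. The phases need not be locked.*

*(a) For any integer $g$, and any $n<n'$ with $s_n=s_{n'}$,*

$$\Big|\psi(n'\tau)-\psi(n\tau)-\sum_{k=n}^{n'-1}Q(s_k,s_{k+1})\Big|<\ell.$$

*Thus the total charge equals the net number of slips between the two visits.*

*(b) We have $\rho_N(v)=0$ if and only if $v\in\mathcal L_N$. For every record,*

$$\rho_N(v)\le\frac{1-R_N}{1+\cos\pi\ell}\le1-R_N. \tag{9}$$

*Proof.* (a) The values of $g$ cancel, so the total charge is $v\cdot[Z(n')-Z(n)]$. Now apply (7) at both endpoints.

(b) The first statement follows from the definitions, since for integer $v$ a solution $g$ of (2) can be taken to be integer.

Let $\gamma(s)$ be the sum of the arc midpoints of the joint symbol $s$. Put

$$\Psi_n=\sum_iK_0^i+\gamma(s_n)+v\cdot Z(n).$$

By (7), both $\Psi_n$ and $\Psi_{n+1}$ are within $\ell/2$ of $\psi((n+1)\tau)$.

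Choose $\beta$ such that the average of $\cos2\pi(\psi(n\tau)-\beta)$ over $1\le n\le N$ equals $R_N$. Take $g(s)=-\lfloor\gamma(s)-\beta+\frac12\rfloor$. Then

$$Q(s_n,s_{n+1})=\lfloor\Psi_{n+1}-\beta+\tfrac12\rfloor-\lfloor\Psi_n-\beta+\tfrac12\rfloor\in\{-1,0,1\}.$$

A nonzero charge requires $\psi((n+1)\tau)$ to be within $\ell/2$ of $\beta+\frac12+\mathbb Z$. At such a time,

$$1-\cos2\pi\big(\psi((n+1)\tau)-\beta\big)\ge1+\cos\pi\ell.$$

The left side is always nonnegative and has average $1-R_N$. This proves (9). ∎

The forbidden words of Step 6 have frequency at most $\rho_N$. The complement of their frequency is therefore at least $R_N$. This is a rigorous one-sided counterpart of the comparison made numerically in [6]. Part (a) shows that every net slip between two visits of a joint symbol is flagged, with no assumption of phase coherence.

The next result says how long a relation found in a finite record can be trusted. It needs no mixing assumption.

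**Theorem 5.** *Let $X$ be stationary under the shift by $\tau$, and let $D$ be the number of unknowns in (2). With probability at least*

$$1-\frac{HD}{N+1},$$

*every solution $(v,g)$ of the first $N$ equations also satisfies the next $H$. For a fixed coding, the order $H/N$ cannot be improved by any test.*

*Proof.* Let $f_n\in\mathbb Z^D$ be the coefficient vector of equation $n$. Let $\pi_n$ be the probability that $f_n$ lies outside the span of $f_0,\dots,f_{n-1}$.

Dropping $f_0$ and using stationarity gives $\pi_{n+1}\le\pi_n$. Also,

$$\sum_{n=0}^N\pi_n=\mathbb E\operatorname{rank}(f_0,\dots,f_N)\le D.$$

Hence $\pi_n\le D/(N+1)$ for $n\ge N$. A solution can be lost only when the rank increases, and a union bound gives the estimate.

For optimality, consider the planar signals

$$x_1=e^{2\pi\mathrm i(ft+\alpha)},\qquad x_2=e^{2\pi\mathrm i(ft+\alpha+\chi(t))}, \tag{10}$$

where $f\neq0$ and $\alpha$ is uniform on $[0,1)$. Let $\chi$ rise linearly by one during $h$ sampling periods, once every $N+H$ periods, and be a constant integer in between. The offset of this pattern is uniform and independent of $\alpha$. Here $h$ is fixed and large enough for (1).

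With probability $(H-h)/(N+H)$, the record contains no slip and a complete slip occurs in the next $H$ periods. On this event, the record has the same law as for $\chi\equiv0$.

Consider any test that accepts $\chi\equiv0$ with probability at least $1/2$. For $2h\le H\le N$, it accepts the slipping record and then meets a slip with probability at least $H/(8N)$. ∎

### E. Why noise and cumulative counts are needed

*Theorem 1(a) is false without noise.* Take

$$x_i(t)=(\cos2\pi f_0t,\ \cos2\pi f_it,\ \sin2\pi f_it),\qquad i=1,2,$$

with $f_0,f_1,f_2$ rationally independent. Each $\Omega_i$ is a cylinder, so every unwrapped phase is an integer multiple of $f_it$, up to a bounded term. There is no PS.

Now partition by the sign of the first coordinate, with labels $0$ and $1$. Without noise, the two symbol sequences coincide. For small $\tau$, the counts of the word $01$ are equal and unbounded, which is a false relation.

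*Averages over a fixed window cannot characterize PS.* In (10), let $\chi$ change linearly by $\pm1$ on consecutive blocks of length $T_0$, taking integer values at their ends. Let the blocks have a uniform offset, and let $fT_0$ be irrational. Compare two processes:

- If the signs alternate, starting from a random sign, then $\chi$ is bounded and there is PS.
- If the signs are independent and fair, then $\chi$ is unbounded and is $o(t)$, so there is no PS.

A window contained in one block has the same law in both cases. The laws of windows of length $T$ therefore differ by at most $T/T_0$ in total variation. This can be made arbitrarily small. The conclusion applies to probabilities of words of bounded duration, to lagged covariances and to recurrence probabilities at bounded lags.

In both cases $R_N\to0$. Observations of $x_2$ at the times when $x_1=1$ fill the whole circle, so no localized set appears either. Theorem 1 separates the two processes with three symbols per oscillator.

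## V. Conclusion

Phase synchronization of recurrent signals is equivalent to an integer relation between the word counts of sufficiently fine noisy partitions. The criterion needs no calibration, section or strong dissipation. It covers arbitrary locking ratios and any number of oscillators. Robust synchronization is detected by a finite linear computation, and forbidden words cannot certify anything beyond it. The same counts recover the phases from a single record and count their slips.

The results have limits. Phases must be continuous on the closure of the signal, and the coding noise must be bounded. A negative answer excludes only the locking that the chosen coding resolves, and the necessary mesh is not known in advance. No numerical experiments are reported here. The record lengths needed for particular attractors, which depend on their rarest transitions, remain to be measured.
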